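# Monotonicity of the speed of biased random walk among random conductances beyond small disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Gantert and Nagel proved that the speed of biased random walk among i.i.d. conductances on $\mathbb Z^d$ increases with the bias if all conductances are sufficiently close to each other. Their threshold is not explicit and depends on $d$. We prove monotonicity in every dimension whenever the conductances vary by a factor of at most $2$. For an arbitrary factor $K$, we prove it whenever the variance divided by the dimension is at most a fixed negative power of $2K$. Hence every uniformly elliptic law has increasing speed in high dimension. We also show that monotonicity can fail in every dimension $d\ge2$.

## 1. Introduction

Let $d\ge 2$. Let $(\omega_e)$ be i.i.d. conductances on the edges of $\mathbb Z^d$, with values in $[1,K]$, mean $m$ and variance $\sigma^2$. Every uniformly elliptic law has this form after a rescaling, which does not change the walk.

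For $\lambda\geq0$, the walk $(X_n)$ starts at $0$ and steps from $x$ to a neighbour $y$ with probability proportional to $\omega(x,y)e^{\lambda(y-x)\cdot e_1}$. We write $\mathbf E$ for expectation over the environment, $P^x_\omega$ for the quenched law, and $\mathbb P,\mathbb E$ for the annealed law and expectation.

Shen [11] proved that for $\lambda>0$ the limit
$$v(\lambda)=\lim_{n\to\infty}X_n\cdot e_1/n$$
exists $\mathbb P$-a.s., is deterministic, and is strictly positive. This is the only result on the biased walk that our proofs use. As usual, $v(0)=0$.

### Previous results

Berger, Gantert and Nagel [4] proved that $v$ is differentiable, building on the Einstein relation of [9]. They also obtained the following results.

1. For each $d$ there is $\delta_0(d)>0$ such that $v$ is strictly increasing if the conductances lie in $[1-\delta_0,1+\delta_0]$. This is their main theorem. The proof gives no value for $\delta_0(d)$.
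2. The speed is increasing for large $\lambda$. The proof adapts the coupling of [3] and needs at least $e^\lambda>(2d-1)K$.
3. For $d=2$ there is a uniformly elliptic law for which $v$ is not increasing.

To my knowledge these are still the best monotonicity results for this model. Later work treats dynamical environments [2, 5] and Galton–Watson trees [10, 12].

### New results

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $d\ge2$ and $\lambda>0$, and suppose that at least one of these conditions holds:*

- **(a)** $K\le 2$;
- **(b)** $\sigma^2\le d\,(2K)^{-C_0}$;
- **(c)** $\lambda\ge C_0\log(2K)$.

*Then $v$ is real analytic near $\lambda$ and $v'(\lambda)>0$. In particular, under (a) or (b), $v$ is strictly increasing on $[0,\infty)$.*

Part (a) gives the main theorem of [4] with $\delta_0=1/3$ in every dimension. Part (b) allows arbitrary contrast. In fixed dimension it covers rare defects of any given strength, and for $d\ge(2K)^{C_0+2}$ it covers every law on $[1,K]$. Part (c) removes the dimension from the large-bias threshold.

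The next theorem shows that some hypothesis is needed in every dimension.

**Theorem 2.** *Fix $d\ge2$. Let $\omega_e=1$ with probability $K^{-1/(12d)}$, and $\omega_e=K$ otherwise. There is $c=c(d)>0$ such that, for all large $K$,*
$$v(1)\ge c\qquad\text{and}\qquad v(\tfrac13\log K)\le 16d\,K^{-1/6}.$$

Let $K_c(d)$ be the supremum of those $K$ for which $v$ is increasing for every law on $[1,K]$. It was known that $K_c(d)>1$ and $K_c(2)<\infty$. Theorems 1 and 2 give
$$\max\{2,\tfrac12 d^{1/(C_0+2)}\}\le K_c(d)<\infty\qquad\text{for all }d\ge2 .$$
The lower bound is not claimed to be sharp.

### Method

We conjugate the generator of the environment process by a weight that records the leftmost and rightmost layers on which a function depends. The conjugated generator is coercive, and $v'$ can then be controlled by energy estimates. No regeneration times are needed.

The weight is analogous to the escape functions of hyperbolic dynamics [7]. Spectral gaps on adapted spaces were used for dynamic environments in [6]. The proof of Theorem 2 uses Agmon's exponential weights [1] and the dead-end traps familiar from [4, 8].

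## 2. A criterion for $v'(\lambda)>0$

### The generator

Let $H$ be the real $L^2$ space of the environment, $H_0$ its mean-zero subspace, and $\Pi$ the orthogonal projection onto $H_0$. Let $T_i$ be the unitary shift operator with $T_i\omega_e=\omega_{e+e_i}$. Put $T=T_1$ and $\nabla_i=T_i-1$. Set
$$\omega_\pm=\omega(0,\pm e_1),\qquad \omega_\perp=\sum_{i\ge2}\big(\omega(0,e_i)+\omega(0,-e_i)\big),$$
and let $\xi_\pm=\Pi\omega_\pm$ and $\xi_\perp=\Pi\omega_\perp$. Conductances also denote multiplication operators. Finally put
$$\varepsilon=e^{-\lambda},\qquad r=\varepsilon^2,\qquad \Delta=\sum_{i\ge2}\nabla_i^*\,\omega(0,e_i)\nabla_i\ \ge0 .$$

Consider the continuous-time walk with jump rates $\varepsilon\,\omega(x,y)e^{\lambda(y-x)\cdot e_1}$. Its jump chain is $X$. The environment seen from this walk has generator $-L$, where
$$L=(1-rT^{-1})\,\omega_+(1-T)+\varepsilon\Delta=(T-r)\,\omega_-(T^{-1}-1)+\varepsilon\Delta. \tag{1}$$
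Its drift in direction $e_1$ is $g$ and its total jump rate is $g+h$, where
$$g=\omega_+-r\omega_-,\qquad h=2r\omega_-+\varepsilon\omega_\perp .$$

### The weight

We use the orthogonal Hoeffding decomposition $H=\bigoplus_I H_I$ over finite sets $I$ of edges. Here $H_I$ consists of the functions of $(\omega_e)_{e\in I}$ that have mean zero in each variable separately, and $H_\emptyset$ consists of the constants.

The *layer* $\ell(e)\in\mathbb Z$ of an edge is the first coordinate of its midpoint, rounded to an integer. We shall either always round down or always round up. Put
$$n_\pm(I)=\max\big(\{0\}\cup\{\pm\ell(e):e\in I\}\big).$$
Given $s_-,s_+\ge0$, let $W$ act on $H_I$ as multiplication by
$$\exp\big(s_-n_-(I)-s_+n_+(I)\big).$$
This operator is a bijection of the bounded local functions. It preserves expectations, and $W1=1$. It has two further properties.

First, multiplication by $\omega_e$ preserves $H_{I\setminus\{e\}}\oplus H_{I\cup\{e\}}$. If $\ell(e)=0$, then $W$ is a scalar on this space, so $W$ commutes with $\omega_e$. It also commutes with $T_2,\dots,T_d$. Hence $W$ commutes with $\Delta$. It commutes with $\omega_+$ if we round down, and with $\omega_-$ if we round up.

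Second, $WTW^{-1}=Te^{-\theta}$. Here $\theta$ vanishes on constants, and for $I\neq\emptyset$ it acts on $H_I$ as multiplication by
$$\theta(I)=s_+\mathbf 1\{\max\nolimits_I\ell\ge0\}+s_-\mathbf 1\{\min\nolimits_I\ell\le-1\}. \tag{2}$$
At least one of the two indicators equals $1$.

Since $\omega_+=T\omega_-T^{-1}$ as operators, $\Omega=W\omega_+W^{-1}$ extends to a bounded operator on $H$ under either rounding. So does
$$\hat L=WLW^{-1}=B^*\Omega A+\varepsilon\Delta,\qquad A=1-Te^{-\theta},\quad B=1-rTe^{\theta}.$$
The operators $A$ and $B$ preserve $H_0$. Moreover $A1=0$, $B1=1-r$ and $Wg=B^*\Omega1$.

### The derivative

Put $F=1/v-1$.

**Proposition 3.** *Fix $\lambda>0$. Suppose that for some weight $W$ and some $\gamma>0$,*
$$\langle x,\hat Lx\rangle\ge\gamma\|x\|^2\qquad(x\in H_0). \tag{3}$$

1. *There is a unique $\eta\in H_0$ with $\hat L^*(1+\eta)=0$. The functional $\nu(f)=\langle1+\eta,Wf\rangle$ on bounded local functions is positive. Also $\nu(g)>0$ and $F=\nu(h)/\nu(g)$.*
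2. *There is a unique $\chi\in H_0$ with $\hat L\chi=W(h-Fg)$. The function $q=\Omega(F+A\chi)$ satisfies*
$$B^*q+\varepsilon\Delta\chi=Wh,\qquad \mathbf Eq=\frac{\mathbf Eh}{1-r}>0. \tag{4}$$
3. *The speed is real analytic near $\lambda$. Put $y=q/\mathbf Eq-1\in H_0$. Then $v'(\lambda)>0$ whenever*
$$J:=1+r+\langle(2-B)\eta,y\rangle>0. \tag{5}$$

*Proof.* Since $\hat L1=0$, the operator $\hat L^*$ maps $H$ into $H_0$. By (3) and Lax–Milgram it is invertible on $H_0$, which gives $\eta$. Write $\rho=1+\eta$. Again by (3),
$$e^{-t\hat L^*}1=\rho-e^{-t\hat L^*}\eta\longrightarrow\rho\qquad(t\to\infty).$$
For bounded local $f$ we have $\mathbf E[L^kf]=\langle1,\hat L^kWf\rangle$ for all $k$. Summing the exponential series gives $\mathbf E[e^{-tL}f]\to\nu(f)$. Thus $\nu$ is positive.

Let $n(t)$ be the number of jumps of the continuous-time walk up to time $t$. The convergence just proved gives
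$$t^{-1}\mathbb E[X_{n(t)}\cdot e_1]\to\nu(g),\qquad t^{-1}\mathbb E[n(t)]\to\nu(g+h)\geq1.$$
The jump rates are bounded above and below. Hence $(X_{n(t)}\cdot e_1-v\,n(t))/t$ tends to $0$ a.s. and is bounded in $L^2$ for $t\ge1$. It follows that $\nu(g)=v\,\nu(g+h)$, which proves part 1.

By Lax–Milgram there is a unique $\chi\in H_0$ for which $\hat L\chi-W(h-Fg)$ is constant. Pairing with $\rho$ shows that the constant is zero. This is the first identity in (4), and taking expectations gives the second.

Now keep $W$ fixed and vary $\lambda$. The operator $\hat L$ is analytic in norm, so (3) persists nearby with a smaller $\gamma$. Hence $\rho$, $F$ and $v$ are analytic. Differentiating $\hat L^*\rho=0$ and $\nu(h-Fg)=0$ gives
$$-F'\nu(g)=\langle\rho,\hat L'\chi\rangle+F\nu(g')-\nu(h').$$
Add the identity $0=\langle\rho,\hat L\chi\rangle+F\nu(g)-\nu(h)$, and use
$$\hat L+\hat L'=(2-B)^*\Omega A,\qquad W(g+g')=(2-B)^*\Omega1,\qquad h+h'=-2r\omega_- .$$
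The result is
$$-F'\nu(g)=\langle(2-B)\rho,q\rangle+2r\,\nu(\omega_-)=J\,\mathbf Eq+2r\,\nu(\omega_-).$$
So $J>0$ implies $F'<0$, that is, $v'>0$. ∎

## 3. Contrast at most two

### 3.1 The equations for $\eta$ and $y$

In Sections 3 and 4 we round down and take $s_-=s_+=2\lambda/3$. Then $\Omega=\omega_+$. Put
$$p=e^{-2\lambda/3},\qquad \mu=\frac{p+p^2}2,\qquad\beta=\frac{p-p^2}2,$$
so that $r=p^3$.

By (2), on each $H_I$ with $I\ne\emptyset$ the pair $(e^{-\theta},re^\theta)$ equals $(p,p^2)$ or $(p^2,p)$. Therefore, on $H_0$,
$$A=U-D,\qquad B=U+D,\qquad U=1-\mu T,\qquad\|Dx\|=\beta\|x\|. \tag{6}$$
A single edge gives the pair $(p,p^2)$, so $D^*\xi_+=\beta\xi_-$.

Define two self-adjoint operators on $H_0$ by
$$M_1x=\Pi(\omega_+x),\qquad M_2x=M_1x-m^{-1}\langle\xi_+,x\rangle\xi_+ .$$
Their quadratic forms are $\mathbf E[\omega_+x^2]$ and $\min_{c\in\mathbb R}\mathbf E[\omega_+(x-c)^2]$. Hence $1\le M_j\le K$ for $j=1,2$.

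Suppose that (3) holds. The equation for $\eta$ reads
$$(A^*M_1B+\varepsilon\Delta)\eta=-(1-r)A^*\xi_+. \tag{7}$$
Let $w=\chi/\mathbf Eq$. Then $1+y=\omega_+(c+Aw)$ for a constant $c$, and taking means gives $1=cm+\langle\xi_+,Aw\rangle$. Eliminating $c$ and applying $\Pi$ to (4), we get
$$y=\frac{\xi_+}m+M_2Aw,\qquad (B^*M_2A+\varepsilon\Delta)w=-\frac{B^*\xi_+}m+(1-r)\zeta. \tag{8}$$
Here $\zeta=\Pi Wh/\mathbf Eh$. Since $W\xi_-=p^{-1}\xi_-$,
$$\zeta=\frac{2\sqrt p\,\xi_-+\xi_\perp}{mZ},\qquad Z=2p^{3/2}+N,\qquad N=2d-2.$$

### 3.2 An energy estimate

For the rest of Section 3 the conductances lie in $[1,2]$. Let $M\in\{M_1,M_2\}$ and write $\|x\|_M^2=\langle x,Mx\rangle$. Put
$$k=\frac{\sqrt2\,\beta}{1-\mu}=\frac{\sqrt2\,p}{2+p},\qquad\text{so that } k^2\le\frac29 .$$
Since $\|Ux\|\ge(1-\mu)\|x\|$, (6) gives $\|Dx\|_M\le k\|Ux\|_M$. Consequently
$$\langle Bx,MAx\rangle=\|Ux\|_M^2-\|Dx\|_M^2\ge(1-k^2)\|Ux\|_M^2. \tag{9}$$
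Taking $M=M_1$ proves (3).

**Lemma 4.** *Let $x,f\in H_0$ satisfy $\langle Bx,MAx\rangle\le\langle f,Ux\rangle$, and put $\phi=\|M^{-1}f\|_M$. Then*
$$\|Ux\|_M\le\frac{\phi}{1-k^2},\qquad \big\|Ax-\tfrac12M^{-1}f\big\|_M\le\frac\phi2\cdot\frac{1+k}{1-k}.$$

*Proof.* The first bound follows from (9) and Cauchy–Schwarz. It implies $\|Dx\|_M\le k\phi/(1-k^2)$. Completing the square in the hypothesis gives
$$\big\|Ux-\tfrac12M^{-1}f\big\|_M^2\le\frac{\phi^2}4+\|Dx\|_M^2\le\frac{\phi^2}4\Big(\frac{1+k^2}{1-k^2}\Big)^2 .$$
Now use $A=U-D$ and the triangle inequality. ∎

We record some elementary bounds. Let $m_*=1/\mathbf E[1/\omega_+]$. The inequality $(\omega_+-1)(2-\omega_+)\ge0$ gives $m+2/m_*\le3$ and $\sigma^2\le(m-1)(2-m)$. Hence
$$m-m_*\le3-2\sqrt2,\qquad\frac1{m_*}-\frac1m\le\frac{3-2\sqrt2}2,\qquad\sigma^2\le\min\Big\{\frac14,\frac{m^2}8\Big\}. \tag{10}$$
Also, since $r=\mu^2-\beta^2$,
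$$\frac{\beta^2}{1-\mu^2}=\frac{p^2(1-p)}{(2+p)(2+p+p^2)}\le\frac1{27},\qquad\frac{1-r}{1-\mu^2}\le\frac{28}{27}. \tag{11}$$

Finally, let $\psi$ be a linear combination of $\xi_-$ and $\xi_\perp$. The series $(U^*)^{-1}\psi=\sum_{j\ge0}\mu^jT^{-j}\psi$ has orthogonal terms, none of which involves $\omega_+$. Thus
$$\|(U^*)^{-1}\psi\|^2=\frac{\|\psi\|^2}{1-\mu^2},\qquad (U^*)^{-1}\psi\perp\text{ every function of }\omega_+. \tag{12}$$

### 3.3 The bound on $\eta$

Pair (7) with $\eta$ and use $\Delta\ge0$. Lemma 4 then applies with $M=M_1$, $x=\eta$ and
$$f=-(1-r)\big(\xi_+-\beta(U^*)^{-1}\xi_-\big).$$
We have $M_1^{-1}\xi_+=1-m_*/\omega_+$, so $\langle\xi_+,M_1^{-1}\xi_+\rangle=m-m_*$. The cross term in $\langle f,M_1^{-1}f\rangle$ vanishes by (12). By (10)–(12),
$$\phi\le(1-r)\big(3-2\sqrt2+\tfrac1{108}\big)^{1/2}\le0.4253\,(1-r).$$

On $H_0$ we have $\|2-B\|\le1+p$. Moreover,
$$\frac{(1+p)(1-r)}{(1+r)(1-\mu)}=\frac{2(1+p+p^2)}{2-p+p^2+p^3}\le2.1 .$$
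The last inequality is equivalent to $22-41p+p^2+21p^3\ge0$. By the tangent bound $p^3\ge1.92p-1.024$, the left side is at least $p^2-0.68p+0.496$, which is positive.

Since $\|\eta\|\le\|U\eta\|_{M_1}/(1-\mu)$, Lemma 4 yields
$$\frac{\|(2-B)\eta\|}{1+r}\le2.1\cdot\frac97\cdot0.4253<1.15. \tag{13}$$

### 3.4 The bound on $y$

By (8), Lemma 4 applies with $M=M_2$, $x=w$ and $f=-\xi_+/m+u$, where
$$u=\frac{1-r}m\,(U^*)^{-1}\Big[\Big(\frac{2\sqrt p}Z-\frac\beta{1-r}\Big)\xi_-+\frac{\xi_\perp}Z\Big].$$
We have $0\le\beta/(1-r)=p/(2+2p+2p^2)\le1/6$. So the squared norm of the expression in square brackets is at most
$$\sigma^2\max\Big\{\frac{4p+N}{Z^2},\ \frac1{36}+\frac12\Big\}.$$
Since $N\geq 2$, we have $Z^2\ge2(N+4p^{3/2})$. Hence $(4p+N)/Z^2\le\frac12+p-p^{3/2}\le\frac{35}{54}$. By (10)–(12),
$$\|u\|^2\le\frac{28}{27}\cdot\frac18\cdot\frac{35}{54}\,(1-r)\le\frac{3-2\sqrt2}2\,(1-r).$$

Let $b=1/\omega_+-1/m_*$. Direct calculation gives $M_2b=-\xi_+/m$ and $\|b\|_{M_2}^2=1/m_*-1/m$. Thus $M_2^{-1}f=b+M_2^{-1}u$, and the two summands are $M_2$-orthogonal by (12). It follows that
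$$\phi^2\le\frac{3-2\sqrt2}2\,(2-r),\qquad\big\|b-\tfrac12M_2^{-1}f\big\|_{M_2}=\frac\phi2 .$$
Since $y=M_2(Aw-b)$, the second bound in Lemma 4 gives
$$\|y\|\le\sqrt2\,\|Aw-b\|_{M_2}\le\frac{\sqrt2\,\phi}{1-k}\le(\sqrt2-1)\frac{\sqrt{2-p^3}}{1-k}.$$

The function $p\mapsto2.07(1-k)-\sqrt{2-p^3}$ is convex on $[0,1]$. At $p=0.78$ its value exceeds $0.013$ and its derivative lies in $(-0.02,0)$. Its tangent there is positive on $[0,1]$, so the function is too. Therefore
$$\|y\|\le2.07(\sqrt2-1)<0.86. \tag{14}$$

By (13) and (14), $J\ge(1+r)(1-1.15\cdot0.86)>0$. Proposition 3 now proves Theorem 1(a). ∎

## 4. Large bias

In Sections 4 and 5, $K$ is arbitrary. We write $a\lesssim b$ if $a\le(2K)^Cb$ for an absolute constant $C$. In particular, $C$ does not depend on $d$.

Keep the weight of Section 3.1. On $H_0$ we have $\|A-1\|\le p$ and $\|B-1\|\le p$, so $\|B^*M_jA-M_j\|\le3Kp$. Assume $p\le1/(6K)$. Then the operators in (7) and (8) are coercive with constant $1/2$, and (3) holds.

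We compare with the same equations without longitudinal shifts, keeping $\varepsilon\Delta$ unchanged. Put $\zeta_0=\xi_\perp/(mN)$ and
$$\eta_0=-(M_1+\varepsilon\Delta)^{-1}\xi_+,\qquad w_0=(M_2+\varepsilon\Delta)^{-1}\Big(\zeta_0-\frac{\xi_+}m\Big),\qquad y_0=\frac{\xi_+}m+M_2w_0 .$$
These functions have norm $\lesssim1$, and $\|\zeta-\zeta_0\|\lesssim\sqrt p$. Subtracting their equations from (7) and (8) and using coercivity gives
$$\|\eta-\eta_0\|+\|w-w_0\|+\|y-y_0\|\lesssim\sqrt p .$$
The norm of $\Delta$ does not enter this estimate. Hence
$$\big|J-\langle1+\eta_0,1+y_0\rangle\big|\lesssim\sqrt p. \tag{15}$$

Let $G=(\omega_++\varepsilon\Delta)^{-1}$ on $H$. This is the Green operator of the transversal walk killed at rate $\omega_+$, so it preserves positivity. Since $G\omega_+=1$, we have $1/K\le G1\le1$.

By the definition of $\eta_0$, the function $(\omega_++\varepsilon\Delta)(1+\eta_0)$ is constant. Thus
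$$1+\eta_0=G1/\mathbf E[G1]\ge1/K .$$
With $c=(1-\langle\xi_+,w_0\rangle)/m$ we have $1+y_0=\omega_+(c+w_0)$, and
$$(\omega_++\varepsilon\Delta)(c+w_0)=1+\zeta_0=\omega_\perp/(mN)\ge0 .$$
So $1+y_0$ is nonnegative, and it has mean $1$. Therefore $\langle1+\eta_0,1+y_0\rangle\ge1/K$.

By (15), there is an absolute constant $C_1$ such that $J>0$ whenever $e^\lambda\ge(2K)^{C_1}$. This proves Theorem 1(c). ∎

## 5. Small variance or high dimension

By Section 4 we may assume $e^\lambda\le(2K)^{C_1}$, so that $\varepsilon^{-1}\lesssim1$. Put $\varsigma=\sigma/\sqrt{d-1}$. We show that (3) and (5) hold when $\varsigma$ is at most a sufficiently large negative power of $2K$.

We now round up and use an asymmetric weight:
$$s_-=\alpha\lambda,\qquad s_+=(1-\alpha)\lambda,\qquad\alpha=\frac\varepsilon{4K}.$$

The dimension enters through the following inequality. Write $\|\nabla f\|^2=\sum_{i\ge2}\|\nabla_if\|^2$. If $T_2^*\psi,\dots,T_d^*\psi$ are pairwise orthogonal, then
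$$|\langle\psi,f\rangle|=\frac1{d-1}\Big|\sum_{i\ge2}\big(\langle T_i^*\psi,f\rangle-\langle\psi,\nabla_if\rangle\big)\Big|\le\frac{\|\psi\|}{\sqrt{d-1}}\big(\|f\|+\|\nabla f\|\big). \tag{16}$$

### 5.1 Coercivity

For $x\in H_0$ put
$$Y=T^*x,\qquad V=Y-\varepsilon x,\qquad[x]^2=\|V\|^2+\|\nabla x\|^2 .$$
Then $(1-\varepsilon)\|x\|\le\|V\|$ and $\|\nabla V\|\le2\|\nabla x\|$.

**Lemma 5.** *If $\varsigma\le\alpha\varepsilon/16$, then $\langle x,\hat Lx\rangle\ge\frac\alpha4[x]^2$ for all $x\in H_0$. In particular, (3) holds.*

*Proof.* Write $f_<$ and $f_\ge$ for the conditional expectations of $f$ given the negative and the nonnegative layers, respectively. By (2),
$$e^{\pm(\lambda-\theta)}Y-\varepsilon x=V+(e^{\pm s_+}-1)Y_<+(e^{\pm s_-}-1)Y_\ge .$$
Since $W$ commutes with $\omega_-$, the second form of (1) gives
$$\langle x,\hat Lx\rangle-\varepsilon\langle x,\Delta x\rangle=\big\langle e^{\lambda-\theta}Y-\varepsilon x,\ \omega_-(e^{\theta-\lambda}Y-\varepsilon x)\big\rangle .$$
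The edge of $\omega_-$ lies in layer $0$, so $\langle Y_<,\omega_-Y_\ge\rangle=0$ by independence. With $\Gamma(s)=2\cosh s-2$, the right side therefore equals
$$\langle V,\omega_-V\rangle+\Gamma(s_+)\langle Y_<,\omega_-(V-Y_<)\rangle+\Gamma(s_-)\langle Y_\ge,\omega_-(V-Y_\ge)\rangle. \tag{17}$$

We have $\Gamma(\lambda)=(1-\varepsilon)^2/\varepsilon$, and $\Gamma(t\lambda)\le t^2\Gamma(\lambda)$ for $0\le t\le1$. So the last term of (17) has absolute value at most
$$\alpha^2\Gamma(\lambda)K\|x\|\big(\|V\|+\|x\|\big)\le\frac{2K\alpha^2}\varepsilon\|V\|^2=\frac\alpha2\|V\|^2 .$$

For the first two terms, we use that $\omega_-=m+\xi_-$ is independent of the negative layers. This gives
$$\langle V,\omega_-V\rangle\ge m\|V_<\|^2+\|V-V_<\|^2+2\langle\xi_-V_<,V\rangle,$$
$$\langle Y_<,\omega_-(V-Y_<)\rangle=-m\varepsilon\langle Y_<,x_<\rangle+\langle\xi_-Y_<,V\rangle .$$

Now $TY_<$ is the conditional expectation of $x$ given the layers $\le0$, so $\|Y_<\|\ge\|x_<\|$. Hence $\|V_<\|\ge(1-\varepsilon)\|Y_<\|$, and
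$$\Gamma(s_+)\,\varepsilon\langle Y_<,x_<\rangle\le(1-\alpha)^2\|V_<\|^2\le(1-\alpha)\|V_<\|^2 .$$
Since $m\geq1$, it follows that (17) is at least
$$\frac\alpha2\|V\|^2+\langle\xi_-\varphi,V\rangle,\qquad\text{where }\varphi=2V_<+\Gamma(s_+)Y_< .$$

We have $\|\varphi\|\le2\|V\|/\varepsilon$, and $\varphi$ depends only on the negative layers. So $\psi=\xi_-\varphi$ has norm $\sigma\|\varphi\|$ and has orthogonal transversal translates. By (16),
$$|\langle\xi_-\varphi,V\rangle|\le\frac{2\varsigma}\varepsilon\|V\|\big(\|V\|+2\|\nabla x\|\big)\le\frac{4\varsigma}\varepsilon[x]^2\le\frac\alpha4[x]^2 .$$
Finally, $\varepsilon\langle x,\Delta x\rangle\ge\frac\alpha2\|\nabla x\|^2$. Adding these estimates proves the lemma. ∎

### 5.2 Proof of Theorem 1(b)

Assume $\varsigma\le\alpha\varepsilon/16$. For $x\in H_0$ we have
$$T^*Ax=V+(\varepsilon-e^{-\theta})x,\qquad T^*Bx=V+(\varepsilon-re^\theta)x .$$
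Since $0\le\theta\le\lambda$, this gives $\|Ax\|,\|Bx\|\le2[x]$. The operators $A$ and $B$ have norm at most $2$ and commute with $\nabla_i$ for $i\ge2$. Hence (16) gives
$$|\langle\xi_+,Ax\rangle|+|\langle\xi_+,Bx\rangle|\lesssim\varsigma[x]. \tag{18}$$
We shall also use $(1-r)\|x\|\le2[x]$ and
$$\|\Omega\|\le K/\varepsilon,\qquad\Omega1=m+e^{-s_+}\xi_+,\qquad\Omega^*1=m+e^{s_+}\xi_+ .$$

*The bound on $\eta$.* From $\hat L^*(1+\eta)=0$ we get
$$\langle\eta,\hat L\eta\rangle=-\langle1,\hat L\eta\rangle=-(1-r)e^{s_+}\langle\xi_+,A\eta\rangle .$$
Lemma 5 and (18) yield $[\eta]\lesssim(1-r)\varsigma$. Hence $\|\eta\|\lesssim\varsigma$.

*The bound on $y$.* By (18) and the bound on $[\eta]$,
$$\nu(g)=(1-r)m+e^{-s_+}\langle B\eta,\xi_+\rangle\ge\frac{1-r}2,$$
provided $\varsigma\le(2K)^{-C}$ for a large absolute constant $C$. Since $0\le h\le K\,\mathbf Eh$ and $\nu$ is positive, (4) gives $0\le F\le2K\,\mathbf Eq$.

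The function $h$ depends only on layer $0$, so $Wh=h$. Therefore
$$\langle\chi,\hat L\chi\rangle=\langle\chi,h\rangle-F\langle B\chi,\Omega1\rangle\lesssim\mathbf Eq\,\big((1-r)\|\chi\|+[\chi]\big)\lesssim\mathbf Eq\,[\chi].$$
Lemma 5 gives $[\chi]\lesssim\mathbf Eq$. Thus $\|q\|\lesssim\mathbf Eq$, and so $\|y\|\lesssim1$.

We conclude that $|J-1-r|\le2\|\eta\|\|y\|\lesssim\varsigma$. Under (b) we have $\varsigma^2\le2(2K)^{-C_0}$. If $C_0\ge C_1$ is a large enough absolute constant, all the smallness conditions above hold and $J>0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Rescale so that each edge is *weak*, with conductance $1/K$, with probability $\vartheta=K^{-1/(12d)}$. Otherwise it is *strong*, with conductance $1$.

The *level* of a vertex $x$ is $x_1=x\cdot e_1$, and $|x|$ is its $\ell^1$ norm. Let $\tau_k$ be the hitting time of level $k$, so that $\tau_k/k\to1/v$ a.s. Constants in this section may depend on $d$ but not on $K$.

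### 6.1 The upper bound

Let $z=e^\lambda=K^{1/3}$ and $x=X_{\tau_{2k}}$. Given the path up to time $\tau_{2k}$, the edges at $x+e_1$ still have their product law. With probability $(1-\vartheta)\vartheta^{2d-1}\ge K^{-1/6}$, the edge $\{x,x+e_1\}$ is strong and all other edges at $x+e_1$ are weak.

In that case the walk, standing at either endpoint, crosses this edge with probability at least $1-2d/z$. So it stays on the edge for $\lfloor z/(4d)\rfloor$ steps with probability at least $1/2$.

Thus, given the path up to $\tau_{2k}$, we have $\tau_{2k+2}-\tau_{2k}\ge z/(4d)$ with probability at least $\frac12K^{-1/6}$. Comparison with i.i.d. Bernoulli variables gives $2/v\ge K^{1/6}/(8d)$, which is the claimed bound.

### 6.2 Two quenched estimates

From now on $\lambda=1$. The walk is reversible with edge weights $a(x,y)=\omega(x,y)e^{x_1+y_1}$ and vertex weights $\pi(x)=\sum_{y\sim x}a(x,y)$. Its Dirichlet form is
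$$\mathcal E(f,f)=\sum_{\{x,y\}}a(x,y)(f(x)-f(y))^2 .$$
For a function $f$ on $\mathbb Z$, the triangle inequality in $\ell^2$ gives
$$\sum_je^{2j}f(j)^2\le C\sum_je^{2j}(f(j+1)-f(j))^2 \tag{19}$$
whenever the left side is finite.

Apply (19) on every line parallel to $e_1$. Since the graph is bipartite, it follows that the transition operator has norm at most $1-c/K$ on $\ell^2(\pi)$. Hence $P^x_\omega(X_t=y)\le\sqrt{\pi(y)/\pi(x)}\,e^{-ct/K}$. Summing over the vertices reachable in $t$ steps gives, for every environment and every $j\in\mathbb Z$,
$$P^x_\omega\big(X_t\cdot e_1\le x_1+j\big)\le CK^{1/2}(t+1)^de^{j-ct/K}. \tag{20}$$

Let $N_k$ be the total time spent at level $k$. Sum (20) over $t$, and use the strong Markov property on reaching level $k$ if $x_1<k$. This gives
$$E^x_\omega N_k\le CK^{d+2}\min\{1,e^{k-x_1}\}. \tag{21}$$

When there are few weak edges, the dependence on $K$ disappears. Let $G(x,y)$ be the expected number of visits to $y$ by the walk started at $x$.

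**Lemma 6.** *For each $n\ge1$ there are $n_0\in\mathbb N$ and $C,\delta>0$, depending only on $n$ and $d$, with the following property. In every environment with at most $n$ weak edges,*
$$G(0,y)\le Ce^{y_1-\delta|y|}\qquad\text{for }|y|>n_0 .$$

*Proof.* At most $n_0=2n(2n+1)^d$ vertices lie within distance $n$ of an endpoint of a weak edge. From any other vertex $x$, the segment $x,x+e_2,\dots,x+ne_2$ is strong. It meets $n+1$ lines parallel to $e_1$, and at least one of these lines has no weak edge.

Let $\mathcal C$ be the union of the infinite clusters of strong edges. The previous paragraph shows that $|\mathbb Z^d\setminus\mathcal C|\le n_0$. It also shows that every vertex of $\mathcal C$ is joined to a line without weak edges by a strong path of length at most $n_0+n$. Using (19) on these lines and Cauchy–Schwarz along these paths, we get
$$\sum_{x\in\mathcal C}e^{2x_1}f(x)^2\le C\,\mathcal E(f,f)\qquad(f\in\ell^2(\pi)). \tag{22}$$

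Suppose first that $0\in\mathcal C$. The function $u=G(0,\cdot)/\pi$ belongs to $\ell^2(\pi)$, is harmonic off $0$, and satisfies $\mathcal E(u,f)=f(0)$ for $f\in\ell^2(\pi)$. For $0<\delta\le1$ and $t>0$ put
$$\phi(x)=e^{\delta\min(|x|,t)},\qquad f=\phi u,\qquad\Sigma=\sum_{x\in\mathbb Z^d}e^{2x_1}f(x)^2 .$$
By the maximum principle, the value of $u$ at a vertex outside $\mathcal C$ is at most its value at some vertex of $\mathcal C$ within distance $n_0$. So (22) gives $\Sigma\le C\mathcal E(f,f)$. On the other hand,
$$\mathcal E(f,f)=\mathcal E(u,\phi^2u)+\sum_{\{x,y\}}a(x,y)u(x)u(y)(\phi(x)-\phi(y))^2\le\sqrt\Sigma+C\delta^2\Sigma .$$
For small $\delta$ we obtain $\Sigma\le C$, uniformly in $t$. Letting $t\to\infty$ gives $u(y)\le Ce^{-y_1-\delta|y|}$ for all $y$. Since $\pi(y)\le Ce^{2y_1}$, this is the required bound.

If $0\notin\mathcal C$, the walk stays within distance $n_0$ of $0$ up to and including its first visit to $\mathcal C$. Apply the strong Markov property at that time. ∎

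### 6.3 The lower bound

Apply Lemma 6 with $n=12d(3d+3)$, so that $\vartheta^n=K^{-3d-3}$. Put $j=n_0+1$ and $R=\lfloor(\log K)^2\rfloor$. For $k>j+R+1$, let
$$x=X_{\tau_{k-j}},\qquad\Lambda=x+[-R,R]^d .$$
Let $\mathcal B$ be the event that $\Lambda$ contains more than $n$ weak edges.

**The event $\mathcal B$.** Condition on the path up to time $\tau_{k-j-R-1}$. The edges within levels $\ge k-j-R$ still have their product law, and they include all edges of $\Lambda$. By (20), the walk reaches level $k-j$ within $\lceil K^2\rceil$ further steps, except with probability at most $CK^{2d+1}e^{R-cK}$. A union bound over the possible positions of $x$ gives
$$\mathbb P(\mathcal B)\le CK^{2d+1}e^{R-cK}+CK^{2d}(CR^d\vartheta)^n\le K^{-d-2}$$
for large $K$. By (21) and the strong Markov property at $\tau_{k-j}$, we get $\mathbb E[N_k;\mathcal B]\le C$.

**The complement of $\mathcal B$.** Until it hits the boundary vertices of $\Lambda$, the walk from $x$ is unchanged if all edges not contained in $\Lambda$ are made strong. So Lemma 6 applies up to that time, and it has two consequences.

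- The expected time spent at level $k$ before hitting the boundary is at most $C\sum_{y:\,y_1=j}e^{j-\delta|y|}\le C$.
- The probability of first hitting the boundary at a level $\le x_1+\delta R/2$ is at most $CR^{d-1}e^{-\delta R/2}$.

By the second statement and (21), the expected time spent at level $k$ from the boundary hit onwards is at most $CK^{d+2}R^{d-1}e^{-\delta R/2}$. This tends to $0$ as $K\to\infty$.

**Conclusion.** For large $K$ we have $\mathbb EN_k\le C$ for all $k\ge k_0:=j+R+2$. The total time spent below level $k_0$ is a.s. finite, and $\tau_k\le\sum_{i<k}N_i$. By Fatou's lemma,
$$\frac1{v(1)}\le\liminf_{k\to\infty}\frac1k\sum_{i=k_0}^{k-1}\mathbb EN_i\le C .$$
This proves Theorem 2. ∎
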